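\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bd}{{\bf d}}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Two-row integrals via Gaussian vectors]{Two-row integrals over the orthogonal group, via Gaussian vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Banica, Collins and Schlenker for the joint moments of two rows of a Haar orthogonal matrix. Three Gaussian integrations produce the generating function of these moments, and the formula is read off from its coefficients. The flipping, compression and transmutation principles follow at once. As an application, we prove the two formulae conjectured by these authors in the $2\times2$ case.
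\end{abstract}

\maketitle

\section*{Introduction}

The joint moments of the entries of a Haar orthogonal matrix are basic quantities in random matrix theory. They can be approached through the Weingarten formula \cite{wei}, \cite{csn}, or through recursions \cite{bra}, \cite{gor}, \cite{glo}, but explicit answers are rare. This paper is about the moments which involve two rows:
$$I\begin{pmatrix}\ba\\ \bb\end{pmatrix}=\int_{O_n}\prod_{j=1}^qu_{1j}^{a_j}u_{2j}^{b_j}\,dU$$

Banica, Collins and Schlenker \cite{bcs} studied them for even exponents, after dividing by the corresponding one-row integrals over $O_{n-1}$:
$$\Phi\begin{pmatrix}\ba\\ \bb\end{pmatrix}=\frac{1}{I_{n-1}(\ba)I_{n-1}(\bb)}\,I\begin{pmatrix}\ba\\ \bb\end{pmatrix}$$

We keep their shifted convention $m!!=(m-1)(m-3)\ldots$ for double factorials. Their main results are the following two theorems.

\medskip

\noindent {\bf Theorem A.} {\em For vectors with even entries, $\Phi=\Phi_n$ obeys three rules:
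\begin{enumerate}
\item Flipping: $\Phi(^\ba_\bb{\ }^\bc_\bd)=\Phi(^\ba_\bb{\ }^\bd_\bc)$.

\item Compression: $\Phi(^\ba_\bb{\ }^\bc_0)=\Phi(^\ba_\bb{\ }^{\Sigma c_j}_{\ 0})$.

\item Transmutation: $\Phi_n(^\ba_\bb{\ }^2_0)=(1-1/n)\Phi_{n+2}(^\ba_\bb)$.
\end{enumerate}}

\medskip

\noindent {\bf Theorem B.} {\em For $\ba,\bb\in\mathbb N^q$, with $S=\Sigma a_j+\Sigma b_j$, we have
$$\Phi\begin{pmatrix}2\ba\\ 2\bb\end{pmatrix}=\frac{(n-1)!!}{(n-2)!!}\sum_{r_1\ldots r_q}\prod_{j=1}^q\frac{(-4)^{r_j}a_j!b_j!}{(2r_j)!(a_j-r_j)!(b_j-r_j)!}\cdot\frac{(2R)!!(2S-2R+n-2)!!}{(2S+n-1)!!}$$
where $0\leq r_j\leq\min(a_j,b_j)$ and $R=\Sigma r_j$.}

\medskip

The proof in \cite{bcs} starts from the Weingarten formula, and expands $\Phi$ into ``elementary'' integrals by counting pairings. A first induction gives a triangular formula, and a second one gives flipping. The elementary integrals are then found from a linear system, whose solution is checked by summation identities. Banica and Schlenker \cite{bsc} later shortened some steps and allowed odd exponents, within the same scheme. We know of no other proof of Theorem B.

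Here we replace this whole scheme by one identity, whose proof is a four-line computation. Let $\chi_m$ be the law of the length of a standard Gaussian vector in $\mathbb R^m$.

\medskip

\noindent {\bf Theorem C.} {\em Let $X,Y$ be the first two rows of a Haar matrix in $O_n$, multiplied by two independent $\chi_{n-1}$ variables. Then for $x,y\in\mathbb R^n$ we have
$$\E\,e^{\ip Xx+\ip Yy}=\E\,e^{s^2(|x|^2+|y|^2)/2+ist\ip xy}$$
where $t$ is a coordinate of a uniform point of $S^{n-1}$, and $s=\sqrt{1-t^2}$.}

\medskip

The left side is the generating function of $\Phi$, and the exponential on the right is a product over the columns. Expanding it gives Theorem B, and its symmetry under $x_j\leftrightarrow y_j$ gives flipping. No Weingarten calculus, induction or summation identity is needed. The only inputs are the Laplace transform and the polar decomposition of a Gaussian vector.

The closest earlier methods are those of Ullah \cite{ull} and Gorin \cite{gor}, who impose orthogonality by a delta function, and obtain two-row formulae different from Theorem B. Gorin integrates out the last vector by means of a Gaussian weight and a Fourier variable, and the first two lines of our computation are a probabilistic form of this step. The sum that he obtains treats the rows asymmetrically. What we add is that the Fourier variable and a $\chi_{n-1}$ radius on the first row combine into a $\chi_n$ radius, which makes the first row Gaussian too. Ullah's formula, as corrected in \cite{gor}, is a sum over two vector indices. Although this is not pointed out in \cite{gor}, its terms are symmetric in each column, so the flipping rule is already implicit there.

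Section 1 fixes the notation, and in section 2 we prove Theorems C and B. In section 3 we deduce Theorem A, and give a geometric reason for flipping. Section 4 is an application, in which Conjectures 7.4 and 7.5 of \cite{bcs} are proved, and section 5 has some final comments.

\section{Group integrals}

We let $\mathbb N=\{0,1,2,\ldots\}$, and we fix an integer $n\geq2$. The double factorials are defined by $0!!=1!!=1$ and $(m+2)!!=(m+1)\,m!!$, so that:
$$m!=m!!\,(m+1)!!\qquad\qquad(2m+1)!!=2^mm!$$

Scalar products are extended bilinearly to complex vectors. We will use the following textbook facts.

\begin{proposition}\label{gauss}
Let $g$ be a standard Gaussian vector in $\mathbb R^m$.
\begin{enumerate}
\item $\E\,e^{\ip gz}=e^{\ip zz/2}$ for any $z\in\mathbb C^m$.

\item The direction $g/|g|$ is uniform on $S^{m-1}$, and independent of $|g|$. Thus a uniform unit vector times an independent $\chi_m$ variable is standard Gaussian.

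\item $\E|g|^k=(k+m-1)!!/(m-1)!!$ for any $k\in2\mathbb N$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), complete the square. For (2), use polar coordinates. These also show that $\chi_m$ has density proportional to $r^{m-1}e^{-r^2/2}$, and (3) is then a Gamma integral.
\end{proof}

Applying (2) and (3) to $\E\prod g_j^{a_j}=\prod a_j!!$, with the $a_j$ even, gives the usual one-row formula:
$$I_m(\ba)=\frac{(m-1)!!\prod a_j!!}{(\Sigma a_j+m-1)!!}$$

So the function $\Phi$ of the introduction can be written in the following way, which also makes sense for odd exponents, and for $q=n$.

\begin{definition}\label{phi}
For $\ba,\bb\in\mathbb N^q$ with $q\leq n$, and with $A=\Sigma a_j$, $B=\Sigma b_j$, we set:
$$\Phi\begin{pmatrix}\ba\\ \bb\end{pmatrix}=\frac{(A+n-2)!!}{(n-2)!!}\cdot\frac{(B+n-2)!!}{(n-2)!!}\cdot\frac{1}{\prod a_j!!\,b_j!!}\,I\begin{pmatrix}\ba\\ \bb\end{pmatrix}$$
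\end{definition}

In \cite{bcs} the parameter $n$ may also be a formal variable. Theorems A and B are then identities between rational functions of $n$, so the integer case implies the formal one.

From now on $u,v$ are the first two rows of a Haar matrix $U\in O_n$. By invariance, $u$ is uniform on $S^{n-1}$, and given $u$, the vector $v$ is uniform on the unit sphere of $u^\perp$. We take $\rho,\rho'$ of law $\chi_{n-1}$, with $U,\rho,\rho'$ independent, and we put $X=\rho u$ and $Y=\rho'v$.

\begin{proposition}\label{moments}
For any $\ba,\bb\in\mathbb N^q$ we have:
$$\Phi\begin{pmatrix}\ba\\ \bb\end{pmatrix}=\E\prod_{j=1}^q\frac{X_j^{a_j}Y_j^{b_j}}{a_j!!\,b_j!!}$$
\end{proposition}

\begin{proof}
If $A,B$ are even, the first two fractions in Definition \ref{phi} are $\E\rho^A$ and $\E\rho'^B$. Otherwise both sides vanish, as we see by changing the sign of a row of $U$.
\end{proof}

\section{The two-row formula}

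Let $\xi$ be a standard real Gaussian variable, independent of $U,\rho,\rho'$, and write the pair $(\rho,\xi)$ in polar form:
$$L=\sqrt{\rho^2+\xi^2}\qquad\quad\rho=Ls\qquad\quad\xi=Lt$$

We can regard $\xi$ as one coordinate of a standard Gaussian vector in $\mathbb R^n$, and $\rho$ as the length of the remaining part. By Proposition \ref{gauss} (2), $L$ has law $\chi_n$ and is independent of $(s,t)$, and $t$ is a coordinate of a uniform point of $S^{n-1}$. By the same result, $g=Lu$ is a standard Gaussian vector in $\mathbb R^n$, independent of $(s,t)$.

We can now prove Theorem C.

\begin{theorem}\label{gen}
For any $x,y\in\mathbb R^n$ we have the ``generating formula'':
$$\E\,e^{\ip Xx+\ip Yy}=\E\,e^{s^2(|x|^2+|y|^2)/2+ist\ip xy}$$
\end{theorem}

\begin{proof}
Given $u$ and $\rho$, the vector $Y$ is standard Gaussian in $u^\perp$, and the projection of $y$ on $u^\perp$ has squared length $|y|^2-\ip uy^2$. We apply Proposition \ref{gauss} (1) to $Y$ in the first line below, to $\xi$ in the second, and to $g$ in the fourth:
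\begin{align*}
\E\,e^{\ip Xx+\ip Yy}
&=e^{|y|^2/2}\,\E\,e^{\rho\ip ux-\ip uy^2/2}\\
&=e^{|y|^2/2}\,\E\,e^{\rho\ip ux+i\xi\ip uy}\\
&=e^{|y|^2/2}\,\E\,e^{\ip g{sx+ity}}\\
&=e^{|y|^2/2}\,\E\,e^{s^2|x|^2/2-t^2|y|^2/2+ist\ip xy}
\end{align*}

The third line uses $\rho u=sg$ and $\xi u=tg$. Fubini's theorem applies throughout, since every integrand is bounded by a constant times $e^{\rho|x|+\rho'|y|}$, which is integrable. As $1-t^2=s^2$, the result follows.
\end{proof}

To compare coefficients, define polynomials $p_{a,b}$ in $s,t$ by the following expansion, in two scalar variables $x,y$:
\begin{equation}\label{pdef}
e^{s^2x^2/2}\,e^{s^2y^2/2}\,e^{istxy}=\sum_{a,b\in\mathbb N}p_{a,b}\,\frac{x^a}{(a+1)!!}\cdot\frac{y^b}{(b+1)!!}
\end{equation}

\begin{corollary}\label{prod}
For any $\ba,\bb\in\mathbb N^q$ we have the ``product formula'':
$$\Phi\begin{pmatrix}\ba\\ \bb\end{pmatrix}=\E\prod_{j=1}^qp_{a_j,b_j}$$
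\end{corollary}

\begin{proof}
Both sides of Theorem \ref{gen} can be expanded term by term, because $\rho,\rho'$ have all exponential moments, and $s,t$ are bounded. Take the coefficient of $\prod x_j^{a_j}y_j^{b_j}$, and multiply it by $\prod(a_j+1)!!(b_j+1)!!$. On the left we get $\Phi$, by Proposition \ref{moments} and $m!=m!!(m+1)!!$. On the right we get $\E\prod p_{a_j,b_j}$, by \eqref{pdef}.
\end{proof}

Theorem B is this formula, written out for even exponents.

\begin{theorem}\label{main}
For $\ba,\bb\in\mathbb N^q$, with $S=\Sigma a_j+\Sigma b_j$, we have
$$\Phi\begin{pmatrix}2\ba\\ 2\bb\end{pmatrix}=\frac{(n-1)!!}{(n-2)!!}\sum_{r_1\ldots r_q}\prod_{j=1}^q\frac{(-4)^{r_j}a_j!b_j!}{(2r_j)!(a_j-r_j)!(b_j-r_j)!}\cdot\frac{(2R)!!(2S-2R+n-2)!!}{(2S+n-1)!!}$$
where $0\leq r_j\leq\min(a_j,b_j)$ and $R=\Sigma r_j$.
\end{theorem}

\begin{proof}
Multiplying the three exponential series in \eqref{pdef} gives:
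\begin{align*}
p_{2a,2b}&=2^{a+b}a!\,b!\sum_{r=0}^{\min(a,b)}\frac{(s^2/2)^{a-r}}{(a-r)!}\cdot\frac{(s^2/2)^{b-r}}{(b-r)!}\cdot\frac{(ist)^{2r}}{(2r)!}\\
&=\sum_{r=0}^{\min(a,b)}\frac{(-4)^ra!\,b!}{(2r)!(a-r)!(b-r)!}\,t^{2r}s^{2a+2b-2r}
\end{align*}

Thus the term of $\prod p_{2a_j,2b_j}$ indexed by $r_1,\ldots,r_q$ carries the monomial $t^{2R}s^{2S-2R}$. Since $L$ is independent of $(s,t)$, Proposition \ref{gauss} (3) gives:
\begin{equation}\label{beta}
\E\,t^{2R}s^{2S-2R}=\frac{\E\xi^{2R}\;\E\rho^{2S-2R}}{\E L^{2S}}=\frac{(n-1)!!}{(n-2)!!}\cdot\frac{(2R)!!(2S-2R+n-2)!!}{(2S+n-1)!!}
\end{equation}

Substituting in Corollary \ref{prod} completes the proof.
\end{proof}

Odd exponents cost nothing more. In general \eqref{pdef} gives
$$p_{a,b}=\sum_k\frac{(a+1)!!(b+1)!!}{k!(a-k+1)!!(b-k+1)!!}\,(it)^ks^{a+b-k}$$
with the sum over those $k\in\mathbb N$ for which $a-k,b-k\in2\mathbb N$. Together with \eqref{beta}, this recovers the extension in \cite[Propositions 3.2 and 3.4]{bsc}.

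\section{The invariance principles}

Each rule in Theorem A comes from a property of a single factor in the product formula. We prove transmutation in the general form of \cite[Theorem 6.4]{bcs}.

\begin{theorem}\label{inv}
Let $\ba,\bb,\bc,\bd$ be vectors with entries in $\mathbb N$, and let $C=\Sigma c_j$. In (2) and (3), assume that the entries of $\bc$ are even.
\begin{enumerate}
\item Flipping: $\Phi(^\ba_\bb{\ }^\bc_\bd)=\Phi(^\ba_\bb{\ }^\bd_\bc)$.

\item Compression: $\Phi(^\ba_\bb{\ }^\bc_0)=\Phi(^\ba_\bb{\ }^C_0)$.

\item Transmutation: $\Phi_n(^\ba_\bb{\ }^\bc_0)=\frac{(n-1)!!\,(C+n-2)!!}{(n-2)!!\,(C+n-1)!!}\,\Phi_{n+C}(^\ba_\bb)$.
\end{enumerate}
At $C=2$ the constant in (3) is $1-1/n$.
\end{theorem}

\begin{proof}
We use Corollary \ref{prod}.

(1) The left side of \eqref{pdef} is symmetric in $x,y$, so $p_{c,d}=p_{d,c}$.

(2) Setting $y=0$ in \eqref{pdef} gives $p_{c,0}=s^c$ for $c$ even. So the block $(^\bc_0)$ contributes the factor $s^C$.

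(3) The polynomials $p_{a,b}$ do not depend on $n$, and the spherical coordinate $t$ has density proportional to $(1-t^2)^{(n-3)/2}=s^{n-3}$ on $(-1,1)$. Multiplying this density by $s^C$ gives the density for dimension $n+C$, times the total mass $\E s^C$. This mass is given by \eqref{beta}, with $R=0$ and $2S=C$.
\end{proof}

We obtain as well the third result stated in the introduction of \cite{bcs}.

\begin{corollary}\label{diag}
For $\alpha,\beta$ even we have $\Phi(^\alpha_0{\ }^0_\beta)=\E s^{\alpha+\beta}$, or equivalently:
$$\int_{O_n}u_{11}^\alpha u_{22}^\beta\,dU=\frac{(n-2)!\,\alpha!!\,\beta!!\,(\alpha+\beta+n-2)!!}{(\alpha+n-2)!!(\beta+n-2)!!(\alpha+\beta+n-1)!!}$$
If $\alpha$ or $\beta$ is odd, the integral is zero.
\end{corollary}

\begin{proof}
The polynomial $p_{c,0}=p_{0,c}$ equals $s^c$ for $c$ even, and $0$ for $c$ odd. Now use Corollary \ref{prod}, formula \eqref{beta} and Definition \ref{phi}.
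\end{proof}

The lack of a geometric explanation for flipping is emphasized in \cite{bcs}. Here is one, independent of Theorem \ref{gen}. It is a Gaussian version of the delta function description of the Haar measure in \cite{ull}, \cite{gor}.

\begin{proposition}\label{cone}
Let $g,h$ be independent standard Gaussian vectors in $\mathbb R^n$. As $\varepsilon\to0$, the law of $(g,h)$ conditioned on $|\ip gh|<\varepsilon$ converges weakly to the law of $(X,Y)$.
\end{proposition}

\begin{proof}
We can take $g=Lu$ and $h=Y+\eta u$, where $\eta$ is a new independent standard Gaussian variable. Then $\ip gh=L\eta$. For $\varphi$ bounded and continuous, the substitution $\eta=\varepsilon z/L$ gives:
$$\frac1\varepsilon\,\E\left[\varphi(g,h)1_{|\ip gh|<\varepsilon}\right]=\E\int_{-1}^1\varphi\left(Lu,Y+\frac{\varepsilon z}{L}u\right)\frac{e^{-\varepsilon^2z^2/(2L^2)}}{\sqrt{2\pi}\,L}\,dz$$

Since $n\geq2$ we have $\E L^{-1}<\infty$, so by dominated convergence the right side tends to $\sqrt{2/\pi}\,\E[L^{-1}\varphi(Lu,Y)]$. The density of $\chi_n$ divided by $r$ is proportional to that of $\chi_{n-1}$, so this limit is a fixed positive multiple of $\E\varphi(X,Y)$. It remains to divide by the same expression for $\varphi=1$.
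\end{proof}

Exchanging $g_j$ and $h_j$ changes neither the Gaussian measure nor $\ip gh$. Hence exchanging $X_j$ and $Y_j$ preserves the law of $(X,Y)$, and by Proposition \ref{moments} this is the flipping rule.

\section{The 2 x 2 case}

The proofs of Theorems A, B, C being complete, we turn to an application. Let $a,b,c,d\in\mathbb N$ have the same parity, which is the only case where the integral below can be nonzero. Section 7 of \cite{bcs} conjectures two single-sum formulae, one for each parity, for the following function:
$$f(a,b,c,d)=\frac{1}{(a+d+n-2)!!(b+c+n-2)!!}\,I\begin{pmatrix}a&c\\ b&d\end{pmatrix}$$

We first express $f$ as a trace. Give $S^{n-2}\subset\mathbb R^{n-1}$ its uniform probability measure, and let $T_a$ be the finite rank operator on $L^2(S^{n-2})$ with kernel $\ip w{w'}^a$.

\begin{lemma}\label{trace}
We have the ``trace formula'':
$$f(a,b,c,d)=\frac{(-1)^b\,(n-1)!!}{((n-2)!!)^2\,(a+b+c+d+n-1)!!}\,{\rm Tr}(T_aT_dT_bT_c)$$
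\end{lemma}

\begin{proof}
Take $w_1,w_2$ uniform on $S^{n-2}$ and $g_1,g_2$ standard Gaussian in $\mathbb R^{n-1}$, all independent. We claim that the following random matrices have the same law:
$$M=L\begin{pmatrix}u_{11}&u_{12}\\ u_{21}&u_{22}\end{pmatrix}\qquad\qquad N=\begin{pmatrix}\ip{g_1}{w_1}&\ip{g_2}{w_1}\\ -\ip{g_2}{w_2}&\ip{g_1}{w_2}\end{pmatrix}$$

For $Z\in M_2(\mathbb R)$, integration over $g_1,g_2$ gives:
$$\E\,e^{{\rm Tr}(Z^TN)}=e^{{\rm Tr}(Z^TZ)/2}\,\E\,e^{\ip{w_1}{w_2}\det Z}$$

The variable $\ip{w_1}{w_2}$ is symmetric, so this function of $Z$ is invariant under left and right multiplication by $O_2$. So is the Laplace transform of $M$, by Haar invariance. By the singular value decomposition, it suffices to compare the two transforms at diagonal $Z$, that is, to compare the joint moments of the diagonal entries. For $\alpha,\beta$ even we have
$$\E M_{11}^\alpha M_{22}^\beta=I_{n-1}(\alpha)I_{n-1}(\beta)\,\E\rho^{\alpha+\beta}=\E N_{11}^\alpha N_{22}^\beta$$
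where the first equality comes from Corollary \ref{diag} and $\rho=Ls$, and the second from conditioning on $g_1$. If $\alpha$ or $\beta$ is odd, both moments vanish. This proves the claim.

Now let $w_3,w_4$ be the directions of $g_1,g_2$. Equating the moments of $M$ and $N$ with exponents $(^a_b{\ }^c_d)$, we get:
\begin{multline*}
\E L^{a+b+c+d}\cdot I\begin{pmatrix}a&c\\ b&d\end{pmatrix}\\
=(-1)^b\,\E\rho^{a+d}\cdot\E\rho^{b+c}\cdot\E\left[\ip{w_1}{w_3}^a\ip{w_3}{w_2}^d\ip{w_2}{w_4}^b\ip{w_4}{w_1}^c\right]
\end{multline*}

The last expectation is ${\rm Tr}(T_aT_dT_bT_c)$, and the other three are given by Proposition \ref{gauss} (3).
\end{proof}

To evaluate the trace, recall that $L^2(S^{n-2})$ is the orthogonal sum of the spaces $H_k$ of homogeneous harmonic polynomials of degree $k$ on $\mathbb R^{n-1}$, and that
$$\dim H_k=\frac{n+2k-3}{n-3}\binom{n+k-4}{k}$$
where the right side is read as a polynomial in $n$, after cancelling $n-3$. See \cite[Chapter IV.2]{swe}. At $n=2$ this just says that $L^2(S^0)=H_0\oplus H_1$.

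\begin{theorem}\label{conj}
With $F_m=(a+m)!!(b+m)!!(c+m)!!(d+m)!!$, we have
$$f(a,b,c,d)=\frac{(-1)^a(n-2)!\,(n-2)!!}{(a+b+c+d+n-1)!!}\sum_k\frac{n+2k-3}{n-3}\binom{n+k-4}{k}\frac{F_0F_1}{F_{1-k}F_{n+k-2}}$$
where $0\leq k\leq\min(a,b,c,d)$, and $k$ has the parity of $a,b,c,d$.
\end{theorem}

\begin{proof}
We need the classical Funk--Hecke eigenvalues of $T_a$, which can be found as follows. Let $Q\in H_k$, $w\in S^{n-2}$ and $z\in\mathbb R$. Completing the square, and then using the mean value property of $Q$, we get:
$$\E\left[e^{z\ip{g_1}w}Q(g_1)\right]=e^{z^2/2}\,\E\,Q(g_1+zw)=e^{z^2/2}z^kQ(w)$$

The coefficient of $z^a$ on the left is $\E\rho^{a+k}\cdot(T_aQ)(w)/a!$. So $T_a$ vanishes on $H_k$ unless $a-k\in2\mathbb N$, and in that case it acts as the scalar:
$$\frac{a!\,(n-2)!!}{(a-k+1)!!\,(a+k+n-2)!!}$$

Since $a!\,b!\,c!\,d!=F_0F_1$, it follows that:
$${\rm Tr}(T_aT_dT_bT_c)=((n-2)!!)^4\sum_k\dim H_k\cdot\frac{F_0F_1}{F_{1-k}F_{n+k-2}}$$

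We conclude by Lemma \ref{trace}, using $(n-2)!!(n-1)!!=(n-2)!$.
\end{proof}

This contains both conjectures. Indeed, with the notation $S_m=(a+m)(b+m)(c+m)(d+m)$ of \cite{bcs} we have $F_{m+1}=S_mF_{m-1}$. So for $k=2r$ and $k=2r+1$, the last fraction in Theorem \ref{conj} is, respectively:
$$\frac{F_0}{F_{n-2}}\cdot\frac{S_0S_{-2}\ldots S_{-2r+2}}{S_{n-1}S_{n+1}\ldots S_{n+2r-3}}\qquad\qquad\frac{F_1}{F_{n-1}}\cdot\frac{S_{-1}S_{-3}\ldots S_{-2r+1}}{S_nS_{n+2}\ldots S_{n+2r-2}}$$

The first expression gives Conjecture 7.4 of \cite{bcs}. The second, together with $(n-2)!!=n!!/(n-1)$, gives Conjecture 7.5.

\section{Concluding remarks}

The Gaussian picture accounts for the normalization by $O_{n-1}$ found in \cite{bcs}. By Proposition \ref{cone}, forcing two Gaussian vectors to be orthogonal removes one degree of freedom from the length of each of them. The signs in Theorem B come from the imaginary covariance $ist$ in Theorem C, and its double factorials are moments of a single spherical coordinate.

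The Laplace transform of a block of $U$ is a Bessel function of matrix argument, in the sense of Herz \cite{her}. For $2\times2$ arguments, Muirhead \cite{mui} expressed such functions through classical ones. Theorem C and the equality in law in the proof of Lemma \ref{trace} are reductions of the same nature, although that theory is not used here.

For three rows there are three orthogonality constraints, and exchanging two entries of a column no longer preserves them. So the argument of Proposition \ref{cone} gives no flipping rule beyond the two-row case.

\end{document}
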